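\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\fa{{\mathfrak a}}
\def\fc{{\mathfrak c}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\fP{{\mathfrak P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}

\title{Deciding Isomorphism of Modules over Polynomial Rings in Two Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that decides whether two finitely presented modules over
$\F[x,y]$ are isomorphic, and constructs an isomorphism if there is one. Here
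$\F$ is a number field, a finite field, or the algebraic closure of such a field.
The modules are arbitrary: they need not be graded, torsion free or finite
dimensional. In particular, {\em similarity} of $n\times n$ matrices over $\F[t]$,
and with it the conjugacy problem in $\GL_n(\F[t])$, is decidable for every $n$.
Grunewald and Iyudu had proved this for $n=2$ and finite $\F$. When $\F$ is
algebraically closed we also decide simultaneous similarity of matrix tuples
over $\F[t]$.

We treat an isomorphism as a generator of the module of homomorphisms, and show
that the existence of a generator is controlled by divisor classes on curves and
by one determinant. Over an infinite field this determinant has to be located in
an infinite group, which need not be finitely generated. We reduce that task to
a system of linear equations over the integers.
\end{abstract}

\section{Introduction}

A {\em finitely presented module} over the polynomial ring $\F[x_1,\ldots,x_s]$
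is the cokernel of a matrix of polynomials. The {\em module isomorphism problem}
asks whether two given matrices have isomorphic cokernels. For $s=1$ the Smith
normal form answers the question. For $s=2$ no comparable classification is
expected, since already the finite dimensional modules contain the classification
of arbitrary matrix tuples \cite{gp69}. One can still ask for a decision procedure.
An isomorphism, if it exists, can be found by trying all homomorphisms in turn.
The difficulty is to recognize that there is none.

Algorithms are known for special classes of modules. Finite dimensional modules
can be compared in polynomial time, by the work of Chistov, Ivanyos and Karpinski
\cite{cik97} and of Brooksbank and Luks \cite{bl08}. Projective modules are free,
and Logar and Sturmfels \cite{ls92} compute their bases. Laubenbacher and Sturmfels
\cite{ls96} gave a normal form algorithm for the $\F[x,y]$-modules annihilated by
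$xy$. We know of no earlier algorithm for general modules in two variables, over
any field.

\smallskip
{\bf Modules in two variables: }
Throughout the paper, $\F$ is a number field, a finite field, or the algebraic
closure of one of these. Our main result is the following.

\begin{theorem}\label{thm-modules}
There is an algorithm which, given two finitely presented $\F[x,y]$-modules,
decides whether they are isomorphic and, if so, outputs an isomorphism.
\end{theorem}

{\bf Similarity of polynomial matrices: }
Two $n\times n$ matrices $A,A'$ over a commutative ring $D$ are {\em similar} if
$A'=UAU^{-1}$ for some $U\in\GL_n(D)$. For $D=\Z$ similarity is decidable by
theorems of Grunewald \cite{g80} and Sarkisyan \cite{s79}. Eick, Hofmann and
O'Brien \cite{eho19} gave a practical algorithm, and Bley, Hofmann and Johnston
\cite{bhj22} treated the rings of integers of number fields. For $D=\F[t]$,
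Grunewald and Iyudu \cite{gi08} solved the case where $n=2$ and $\F$ is finite.
A matrix over $\F[t]$ turns $\F[t]^n$ into an $\F[t,y]$-module, so
Theorem~\ref{thm-modules} removes both restrictions. The proof also allows us to
replace the affine line by any reduced affine curve.

\begin{theorem}\label{thm-similar}
Similarity of $n\times n$ matrices over a finitely generated reduced commutative
$\F$-algebra $D$ of Krull dimension one is decidable, with $n$ and $D$ part of the
input. In particular, the conjugacy problem is solvable in $\GL_n(\Q[t])$ and in
$\GL_n(\F_q[t])$ for all $n$ and $q$.
\end{theorem}

A small example shows the arithmetic that is involved. In $O=\Q[u,u^{-1}]$ put
$t=u+u^{-1}$, $w=t-5/2$ and $y=wu$. For a rational number $c\ne0,1$ let
$X_c=\{f\in O\mid f(2)=cf(1/2)\}$, and define $a$ by $2-a=c(1/2-a)$.
Then $w,\,u-a$ is a $\Q[t]$-basis of $X_c$, and $y$ acts in this basis by
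\[
A_c=\begin{pmatrix} aw & at-a^2-1\\ w^2 & w(t-a)\end{pmatrix}.
\]
An isomorphism $X_c\to X_{c'}$ of $\Q[t,y]$-modules is multiplication by an element
of $\Q(t,y)=\Q(u)$. As $X_cO=X_{c'}O=O$, this element is a unit of $O$, that is, a
scalar multiple of some $u^k$. Hence $A_c$ and $A_{c'}$ are similar exactly when
$c'/c=4^k$ for an integer $k$, and the degree of a conjugating matrix tends to
infinity with $|k|$. So that degree cannot be bounded in terms of $n$ and the
degrees of the entries.

\smallskip
{\bf Simultaneous similarity: }
Two tuples of matrices are {\em simultaneously similar} if one matrix $U$
conjugates each member of the first tuple to the corresponding member of the second.

\begin{theorem}\label{thm-tuples}
If $\F$ is algebraically closed, then simultaneous similarity is decidable over
every finitely generated commutative $\F$-algebra $D$ of Krull dimension one,
reduced or not.
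\end{theorem}

{\bf Preliminaries about algebras and computations: }
Let $R=\F[x_1,\ldots,x_s]$. A {\em finite $R$-algebra} is an associative
$R$-algebra with identity which is finitely generated as an $R$-module. It is
given by a presentation of that module and a multiplication table. All modules
are finitely generated. The terms {\em finite dimensional} and {\em finite
codimension} refer to dimension over $\F$. A {\em free generator} of a right
$\Lambda$-module $X$ is an element $g$ for which $\lambda\mapsto g\lambda$ is a
bijection $\Lambda\to X$.

We use the standard algorithms of commutative algebra \cite{gp08} without comment.
They compute kernels, images, annihilators, homomorphism modules, tensor products
and Fitting ideals. They test whether a module is finite dimensional, whether a
module over a commutative algebra is projective of a given rank, and whether a
commutative algebra is a normal domain of Krull dimension one. We say that an
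object is found {\em by search} if it is known to exist, has a finite description,
and is characterized by decidable properties. Enumerating all descriptions will
then produce it.

\smallskip
{\bf A freeness problem: }
A {\em block} is a finite $R$-algebra $\End_O(P)$, where $P$ is a nonzero projective
$O$-module and $O$ is of one of two kinds:
\begin{itemize}
\item[(i)] $O=R=\F[x,y]$;
\item[(ii)] $O$ is a finite $R$-algebra which is a commutative normal domain of
Krull dimension one.
\end{itemize}
We call a finite $R$-algebra $\Lambda$ {\em split} if it has a nilpotent ideal $N$
such that $\Lambda/N\cong\Lambda_0\times\Lambda_1$, where $\Lambda_0$ is finite
dimensional and $\Lambda_1$ is an $R$-subalgebra of finite codimension in a finite
product of blocks. Either factor may be zero. The three theorems above are
consequences of the next one.

\begin{theorem}\label{thm-free}
There is an algorithm which, given a split finite $R$-algebra $\Lambda$ and a right
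$\Lambda$-module $X$, finds a free generator of $X$ or reports that there is none.
\end{theorem}

The outline of the proof has clear precedents. Finding isomorphisms through
generators of homomorphism modules is the method of \cite{cik97}. Removing the
radical, passing to a larger order and correcting a generator by units modulo a
conductor is the plan followed for orders over $\Z$ in \cite{bhj22}; it is an
instance of Milnor patching \cite{m71}. Over $\Z$ the quotient by the conductor is
a finite ring, so the last step is a finite problem. For us that quotient is a
finite dimensional algebra over a possibly infinite field.
Section~\ref{sec-det} supplies the test which is needed in this case.

\section{Endomorphism Algebras and Their Splitting}\label{sec-split}

In this section we derive Theorems~\ref{thm-modules}--\ref{thm-tuples} from
Theorem~\ref{thm-free}. Let $M$ and $M'$ be $R$-modules, each with a list of $m\ge0$
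endomorphisms. Homomorphisms are required to intertwine the two lists. For
Theorem~\ref{thm-modules} we take $R=\F[x,y]$ and $m=0$. For the other two theorems
we write $D$ as a quotient of $R$ and take $M=M'=D^n$ with the given matrices.
We can compute the finite $R$-algebra $\Lambda=\End(M)$ and the right
$\Lambda$-module $X=\Hom(M,M')$.

\begin{lemma}\label{lem-hom}
If $M\cong M'$, then $X$ has a free generator, and every free generator of $X$ is
an isomorphism.
\end{lemma}
\begin{proof}
An isomorphism $\psi$ is a free generator. Any other free generator has the form
$\psi\lambda$ with $\lambda\in\Lambda^\times$.
\end{proof}

So it suffices to look for a free generator and to test whether it is bijective.
What has to be shown is that $\Lambda$ is split.

Let $\fP$ be a prime ideal of a finite $R$-algebra $\Lambda$, let $\fp$ be its
preimage in $R$, and let $\kappa(\fp)$ be the fraction field of $R/\fp$. The
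{\em dimension} of $\fP$ is the Krull dimension of $R/\fp$. The ring $\Lambda/\fP$
is torsion free over $R/\fp$. Its {\em generic algebra}
$(\Lambda/\fP)\otimes_R\kappa(\fp)$ is prime and has finite dimension over
$\kappa(\fp)$, so it is simple. Therefore every nonzero ideal of $\Lambda/\fP$
contains a nonzero element of $R/\fp$.

\begin{lemma}\label{lem-split}
A finite $R$-algebra $\Lambda$ is split if its minimal primes satisfy the following.
\begin{itemize}
\item[1)] The generic algebra of each minimal prime of dimension one is a full
matrix algebra over a field.
\item[2)] At most one minimal prime $\fP$ has dimension greater than one. If there
is one, then $\Lambda/\fP$ embeds with finite codimension in a block of kind (i).
\end{itemize}
\end{lemma}
\begin{proof}
As $\Lambda$ is Noetherian, it has finitely many minimal primes and their
intersection $N$ is nilpotent. A minimal prime of dimension zero is a maximal
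ideal, so it is comaximal with all other minimal primes. By the Chinese remainder
theorem, $\Lambda/N=\Lambda_0\times\Lambda_1$, where $\Lambda_0$ is finite
dimensional and $\Lambda_1$ is the image of $\Lambda$ in
$\prod_{i=1}^h\Lambda/\fP_i$. Here $\fP_1,\ldots,\fP_h$ are the minimal primes of
positive dimension.

We check that this image has finite codimension. For $i\ne j$ one of
$\fP_i,\fP_j$ has dimension one, and $\fP_i+\fP_j$ contains it properly. By the
observation before the lemma, $\fP_i+\fP_j$ has finite codimension. Choose an ideal
$\fc$ of finite codimension in $R$ with $\fc\Lambda\subseteq\fP_i+\fP_j$ for all
$i\ne j$. Multiplying these inclusions gives
$\fc^h\Lambda\subseteq\fP_i+\bigcap_{j\ne i}\fP_j$. Hence $\Lambda_1$ contains
$\prod_i\fc^h(\Lambda/\fP_i)$, which has finite codimension.

It remains to embed $\Lambda/\fP_i$ with finite codimension in a block when $\fP_i$
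has dimension one. Its generic algebra is $M_r(K)$ for a finite extension $K$ of
$\kappa(\fp_i)$. The integral closure $O$ of $R/\fp_i$ in $K$ is finite over $R$,
so it is of kind (ii). The $O$-module $P=(\Lambda/\fP_i)\,O^r\subseteq K^r$ is
finitely generated and torsion free, hence projective. We have
$\Lambda/\fP_i\subseteq\End_O(P)$, and both rings span $M_r(K)$ over
$\kappa(\fp_i)$. The quotient is a finitely generated torsion module over
$R/\fp_i$, so it is finite dimensional.
\end{proof}

\begin{proposition}\label{pro-end}
In the situation of each of Theorems~\ref{thm-modules}, \ref{thm-similar} and
\ref{thm-tuples}, the algebra $\Lambda=\End(M)$ is split.
\end{proposition}
\begin{proof}
We use a standard fact. If a module is a finite direct sum of modules whose
endomorphism rings are commutative and local, then its endomorphism ring modulo
the Jacobson radical is a product of full matrix algebras over fields. Every
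simple quotient of the endomorphism ring is one of these matrix algebras.

Consider Theorem~\ref{thm-modules}, and let $\fp$ be a prime of height one in
$R=\F[x,y]$. Then $R_\fp$ is a discrete valuation ring, so $M_\fp$ is a direct sum of
copies of $R_\fp$ and of modules $R_\fp/\fp^jR_\fp$. The generic algebra of a prime
of $\Lambda$ over $\fp$ is a simple quotient of $\Lambda_\fp=\End(M_\fp)$. This gives
condition 1) of Lemma~\ref{lem-split}.

Let $r$ be the rank of $M$. The primes of $\Lambda$ of dimension two correspond to
the primes of $\Lambda\otimes_R\F(x,y)=M_r(\F(x,y))$. There is none if $r=0$.
Otherwise there is exactly one, the kernel of the natural map
$\Lambda\to\End(M^{**})$, where $M^{**}$ is the double dual. Reflexive modules over
a regular ring of Krull dimension two are projective, so $\End(M^{**})$ is a block.
At a prime $\fp$ of height one, $M^{**}_\fp$ is the free part of $M_\fp$, which is a
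direct summand. Hence the map is surjective at $\fp$. Its cokernel is supported
at maximal ideals only, so it is finite dimensional. This gives condition 2).

In the other two theorems all primes of $\Lambda$ have dimension at most one, and
only condition 1) is at issue. A prime of dimension one lies over a minimal prime
$\fp$ of $D$. In Theorem~\ref{thm-similar} the ring $K=D_\fp$ is a field and
$\Lambda_\fp$ is the endomorphism ring of a $K[y]$-module of finite length. The
fact above applies again. In Theorem~\ref{thm-tuples} the center of the generic
algebra is a function field of one variable over an algebraically closed field.
By Tsen's theorem, every central simple algebra over such a field is a full
matrix algebra.
\end{proof}

The rest of the paper proves Theorem~\ref{thm-free}.

\section{Units and Principal Ideals on Curves}\label{sec-curves}

Let $O$ be of kind (ii), and let $\F_O$ be the algebraic closure of $\F$ in $O$.
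Then $O$ is the ring of functions on a smooth projective geometrically irreducible
curve over $\F_O$ which are regular outside a finite set of places, the
{\em places at infinity}. The field $\F_O$, the genus, places, divisors and
Riemann--Roch spaces can be computed \cite{h02}. In particular we can test whether
a given divisor is principal, and find a function with that divisor.

We need all relations among finitely many divisor classes. Such relations can be
bounded by means of heights, see Masser \cite{m88}, and algorithms for the units of
several classes of curves are given in \cite{cvz18}. We claim no novelty for the
next lemma, and include a proof which avoids heights.

\begin{lemma}\label{lem-relations}
Let $\Phi$ be the group of divisors of degree zero supported on a given finite set
of places. The subgroup $\Phi_0$ of principal divisors in $\Phi$ can be computed.
\end{lemma}
\begin{proof}
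Whether a divisor is principal is not affected by extending the constant field.
So we may work over a number field or finite field $k$ over which the curve and
the places are defined. Let $J$ be the group of $k$-points of the Jacobian, that
is, of Galois invariant divisor classes of degree zero over $\overline k$. It is
finitely generated, by the Mordell--Weil theorem or because $k$ is finite. Write
$[\Delta]\in J$ for the class of $\Delta\in\Phi$.

Let $\ell$ be a prime different from the characteristic, and let $g$ be the genus.
For $\Delta\in\Phi$ there are exactly $\ell^{2g}$ classes $\xi$ over $\overline k$
with $\ell\xi=[\Delta]$. We find representatives of all of them by search, and test
which classes are Galois invariant. Thus we can decide whether $[\Delta]\in\ell J$.
Taking $\Delta=0$, we can also decide whether $J$ has an element of order $\ell$.

Now search for such a prime $\ell$ and a subgroup $\Phi_1\subseteq\Phi$, generated
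by finitely many principal divisors, with two properties:
\begin{itemize}
\item[(a)] $J$ has no element of order $\ell$;
\item[(b)] every $\Delta\in\Phi$ with $[\Delta]\in\ell J$ lies in $\Phi_1+\ell\Phi$.
\end{itemize}
Property (b) is checked on representatives of $\Phi/\ell\Phi$. A suitable pair
exists. Take $\Phi_1=\Phi_0$, and take $\ell$ prime to the orders of the torsion
subgroups of $J$ and $J/[\Phi]$. If $[\Delta]=\ell\xi$ with $\xi\in J$, then
$\xi=[\Delta']$ for some $\Delta'\in\Phi$, and $\Delta-\ell\Delta'\in\Phi_0$.

Suppose that a pair has been found, and let $\Delta\in\Phi_0$. By (b) we can write
$\Delta=\Delta_1+\ell\Delta'$ with $\Delta_1\in\Phi_1$ and $\Delta'\in\Phi$. Then
$\ell[\Delta']=0$, so $\Delta'\in\Phi_0$ by (a). Hence the finitely generated group
$\Phi_0/\Phi_1$ is $\ell$-divisible, and therefore finite. We obtain $\Phi_0$ by
testing one representative of each torsion element of $\Phi/\Phi_1$.
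\end{proof}

\begin{proposition}\label{pro-curves}
We can compute finitely many units which generate $O^\times$ together with
$\F_O^\times$. We can also decide whether two projective $O$-modules of rank one
are isomorphic.
\end{proposition}
\begin{proof}
The units are the functions whose divisors are supported at infinity, and a
divisor determines its function up to $\F_O^\times$. So the first claim follows
from Lemma~\ref{lem-relations}. For the second, choose nonzero homomorphisms from
the two modules to $O$. These identify them with ideals, which are isomorphic
exactly when their quotient is a principal fractional ideal. Let $\Delta$ be the
divisor of this quotient, and apply the lemma to the support of $\Delta$ together
with the places at infinity. The quotient is principal if and only if some element
of $\Phi_0$ agrees with $\Delta$ away from infinity. This is a linear system
over $\Z$.
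\end{proof}

\section{Determinants of Units in Finite Dimensional Algebras}\label{sec-det}

In this section $B$ and $C$ are finite dimensional $\F$-algebras, $C$ is
commutative, and $W$ is a projective $C$-module with an $\F$-algebra homomorphism
$B\to\End_C(W)$. Taking determinants over $C$ gives a homomorphism
\[
\nu:B^\times\to C^\times,\qquad \nu(b)={\det}_C(b\,|\,W).
\]
We want to test membership in the product of $\nu(B^\times)$ and a finitely
generated subgroup of $C^\times$. Positive characteristic will be easy, so until
Proposition~\ref{pro-member} we assume that $\F$ has characteristic zero.

\subsection{Preliminaries: Semisimple and Unipotent Parts}

Write $B=B_0\oplus\rad B$ and $C=C_0\oplus\rad C$ with semisimple subalgebras $B_0$
and $C_0$. The radicals are the kernels of the trace forms. The complements exist
by Wedderburn's principal theorem and are found by search. We have
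\[
B^\times=B_0^\times\cdot\exp(\rad B),\qquad C^\times=C_0^\times\times\exp(\rad C).
\]
Let $Z$ be the center of $B_0$, and let $\Nrd:B_0^\times\to Z^\times$ be the reduced
norm, taken in each simple factor.

Find a finite Galois extension $L$ of $\F$ which splits $B_0$ and $C_0$, and put
$G=\Gal(L/\F)$. The letter $\sigma$ will range over the $\F$-algebra homomorphisms
$Z\to L$, and $\tau$ over the $\F$-algebra homomorphisms $C_0\to L$. We identify
$z\in Z$ with the family $z_\sigma=\sigma(z)$. The families which occur are those
with $z_{g\sigma}=g(z_\sigma)$ for all $g\in G$. The same convention applies to $C_0$.

\begin{lemma}\label{lem-image}
We can compute an $\F$-subspace $T\subseteq\rad C$ and integers $m_{\tau\sigma}$, with
$m_{g\tau,g\sigma}=m_{\tau\sigma}$ for $g\in G$, such that
\[
\nu(B^\times)=\chi(\Nrd B_0^\times)\times\exp(T).
\]
Here $\chi:Z^\times\to C_0^\times$ is defined by
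$\chi(z)_\tau=\prod_\sigma z_\sigma^{m_{\tau\sigma}}$.
\end{lemma}
\begin{proof}
An element $a\in\rad B$ acts nilpotently on $W$. So its trace $\Tr_C(a)$ lies in
$\rad C$, and $\nu(\exp a)=\exp\Tr_C(a)$. We take $T=\Tr_C(\rad B)$.

For the semisimple part we extend scalars to $L$. We have
$B_0\otimes L=\prod_\sigma M_{d_\sigma}(L)$ and $C\otimes L=\prod_\tau C_\tau$, where
$C_\tau$ is local with residue field $L$. The subalgebra $C_0\otimes L$ is
$\prod_\tau L$. Since the actions of $B_0$ and $C$ commute,
\[
W\otimes L=\bigoplus_{\tau,\sigma}L^{d_\sigma}\otimes_L W_{\tau\sigma}
\]
for some $C_\tau$-modules $W_{\tau\sigma}$. Each $W_{\tau\sigma}$ is a direct summand
of a projective $C_\tau$-module, so it is free. Let $m_{\tau\sigma}$ be its rank.
These ranks are found by linear algebra. They are invariant under $G$, because $G$
acts semilinearly on $W\otimes L$ and permutes the summands.

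For $b\in B_0^\times$, the determinant of $b$ on $L^{d_\sigma}$ is $(\Nrd b)_\sigma$.
Hence the component of $\nu(b)$ in $C_\tau$ is the scalar
$\prod_\sigma(\Nrd b)_\sigma^{m_{\tau\sigma}}$. That is, $\nu(b)=\chi(\Nrd b)$.
\end{proof}

\subsection{A Reduction to Finitely Many Primes}

Suppose now that $\F$ is a number field. The Hasse--Schilling--Maass theorem
\cite[Theorem 33.15]{r75} describes the reduced norms of a central simple algebra
over a number field: a nonzero element of the center is a reduced norm if and only
if it is positive at every real place where the algebra ramifies. Thus
$Z^+:=\Nrd B_0^\times$ is the subgroup of $Z^\times$ defined by positivity at a
certain set of real places. We can compute this set. A real place belongs to it
exactly when the reduced norm form of the corresponding real algebra takes no
negative value, and that is decided by Tarski's algorithm.

The group $Z^+$ is not finitely generated, but only a finitely generated part of it
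will matter. Call a finite set $S$ of nonzero prime ideals of $\F$ {\em large} if it
contains the primes ramified in $L$ and, for every field $E$ between $\F$ and $L$,
the primes above $S$ generate the narrow class group of $E$. A large set can be
computed \cite{c00}, and every finite superset of a large set is large. An element
of $Z^\times$ or $C_0^\times$ is an {\em $S$-unit} if its components have valuation
zero at all primes of $L$ not above $S$. The next lemma adapts the $S$-unit method
for norm equations, see Simon \cite{s02}, to the map $\chi$ and to sign conditions.

\begin{lemma}\label{lem-sunit}
Let $S$ be large, and let $z\in Z^+$ be such that $\chi(z)$ is an $S$-unit. Then
$\chi(z)=\chi(z')$ for some $S$-unit $z'\in Z^+$.
\end{lemma}
\begin{proof}
There are finitely many primes $\fp\notin S$ above which some $z_\sigma$ has a nonzero
valuation. We remove them one at a time.

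Fix such a prime $\fp$ and a prime $\fP$ of $L$ above it. Let $H\le G$ be the
decomposition group of $\fP$, let $E$ be its fixed field, and let $\fq$ be the prime
of $E$ below $\fP$. Put $a_\sigma=v_\fP(z_\sigma)$. Then $a_{h\sigma}=a_\sigma$ for
$h\in H$. Since $\chi(z)$ is an $S$-unit,
\begin{equation}\label{eqn-kernel}
\sum_\sigma m_{\tau\sigma}a_\sigma=0\quad\mbox{for every }\tau.
\end{equation}
As $S$ is large, there is a totally positive $\pi\in E^\times$ with valuation one at
$\fq$ and valuation zero at every other prime not above $S$. The prime $\fP$ is
unramified and is the only prime above $\fq$. So $v_\fP(\pi)=1$, and $\pi$ is a unit
at all other primes of $L$ not above $S$. Define
\begin{equation}\label{eqn-w}
w_\sigma=\prod_{gH\in G/H}g(\pi)^{a_{g^{-1}\sigma}}.
\end{equation}
The factors do not depend on the coset representatives, and
$w_{g\sigma}=g(w_\sigma)$ for $g\in G$. Thus $w\in Z^\times$. It has three properties.

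First, $\chi(w)=1$. Indeed, the exponent of $g(\pi)$ in $\chi(w)_\tau$ is
\[
\sum_\sigma m_{\tau\sigma}a_{g^{-1}\sigma}
=\sum_\sigma m_{g^{-1}\tau,\,g^{-1}\sigma}\,a_{g^{-1}\sigma},
\]
which vanishes by (\ref{eqn-kernel}).

Second, $v_\fP(g(\pi))$ is one for $g\in H$ and zero otherwise, so
$v_\fP(w_\sigma)=a_\sigma=v_\fP(z_\sigma)$ for all $\sigma$. Applying $G$, we see that
$w$ and $z$ have the same valuations at every prime above $\fp$. Moreover $w$ is a
unit at all primes not above $S\cup\{\fp\}$.

Third, $w$ is positive at all real places of $Z$. With $\pi$ regarded as a variable,
(\ref{eqn-w}) defines a continuous homomorphism from $(E\otimes_\Q\R)^\times$ to
$(Z\otimes_\Q\R)^\times$. The totally positive element $\pi$ lies in the identity
component of the first group, so $w$ lies in the identity component of the second.

Therefore $z/w\in Z^+$ has the same image under $\chi$ as $z$, and it has one
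offending prime fewer.
\end{proof}

\subsection{The Membership Test}

We now allow every field $\F$ considered in the paper.

\begin{proposition}\label{pro-member}
Given $B$, $C$, $W$ and units $c,e_1,\ldots,e_q$ of $C$, we can decide whether
$c\in\nu(B^\times)\cdot\langle e_1,\ldots,e_q\rangle$.
\end{proposition}
\begin{proof}
If $\F$ is finite, then all the groups are finite. If $\F$ is the algebraic closure
of a finite field, then $\langle e_1,\ldots,e_q\rangle$ is finite. For each of its
elements $e$, the condition $ce^{-1}\in\nu(B^\times)$ is the solvability of a
polynomial system over an algebraically closed field, which is decidable.

In characteristic zero write $c=c'\exp(\gamma)$ and $e_j=e_j'\exp(\eta_j)$, with
$c',e_j'\in C_0^\times$ and $\gamma,\eta_j\in\rad C$. By Lemma~\ref{lem-image} we are
asking for integers $n_1,\ldots,n_q$ such that
\begin{equation}\label{eqn-two}
\gamma-\sum_j n_j\eta_j\in T
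\qquad\mbox{and}\qquad
c'\prod_j (e_j')^{-n_j}\in\chi(\Nrd B_0^\times).
\end{equation}
The first condition is a finite system of linear equations with algebraic
coefficients. Expanding in a $\Q$-basis of a number field which contains the
coefficients turns it into a system over $\Z$. For the second condition we use that
the $S$-unit groups of number fields are finitely generated, and that one can
compute presentations of them and express given elements in the generators
\cite{c00}.

Let $\F=\overline\Q$. Then $\Nrd B_0^\times=Z^\times$, and the image of $\chi$ is a
subtorus. It consists of the $f\in C_0^\times$ with $\prod_\tau f_\tau^{b_\tau}=1$ for
all $b$ in a basis of the lattice
$\{b\mid\sum_\tau b_\tau m_{\tau\sigma}=0\mbox{ for all }\sigma\}$. The components of
$c'$ and the $e_j'$ lie in one $S$-unit group of a number field. So the second
condition becomes a system of linear equations and congruences in the $n_j$.

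Let $\F$ be a number field. Choose a large $S$ for which $c'$ and all $e_j'$ are
$S$-units, and compute generators $z_1,\ldots,z_p$ of the group of $S$-units of $Z$.
By Lemma~\ref{lem-sunit}, the second condition holds if and only if there are
integers $k_1,\ldots,k_p$ with
\[
c'=\prod_j(e_j')^{n_j}\prod_i\chi(z_i)^{k_i}
\qquad\mbox{and}\qquad
\prod_i z_i^{k_i}\in Z^+.
\]
The equation takes place in the group of $S$-units of $C_0$, and membership in $Z^+$
is a set of congruences modulo two.

In both cases (\ref{eqn-two}) has become a finite system of linear equations and
congruences in integer unknowns. Its solvability is decidable.
\end{proof}

\section{Free Generators over Split Algebras}\label{sec-free}

We first solve the freeness problem for blocks. Then we show that the passage to
a subalgebra of finite codimension adds exactly one condition of the type treated
in Section~\ref{sec-det}.

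\subsection{Blocks}

\begin{lemma}\label{lem-block}
Let $\Gamma=\End_O(P)$ be a block. We can decide whether a given right
$\Gamma$-module $Y$ has a free generator.
\end{lemma}
\begin{proof}
The functor $Y\mapsto Y\otimes_\Gamma P$ is a Morita equivalence from right
$\Gamma$-modules to $O$-modules, and it takes $\Gamma$ to $P$. So we must decide
whether $Q=Y\otimes_\Gamma P$ is isomorphic to $P$. We first test whether $Q$ is
projective of the same rank $r$ as $P$. For kind (i) this suffices, since
projective $\F[x,y]$-modules are free by Seshadri's theorem \cite{s58}. For kind
(ii), $O$ is a Dedekind domain. By Steinitz's theorem $Q\cong P$ if and only if
$\bigwedge^rQ\cong\bigwedge^rP$, and Proposition~\ref{pro-curves} decides this.
\end{proof}

\begin{lemma}\label{lem-lift}
Let $\Gamma=\End_O(P)$ be a block and let $\fa$ be an ideal of finite codimension
in $R$. A unit of $\Gamma/\fa\Gamma$ lifts to a unit of $\Gamma$ if and only if its
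determinant lifts to a unit of $O$.
\end{lemma}
\begin{proof}
Necessity is clear. By the theorems of Seshadri and Steinitz,
$P=P_1\oplus\cdots\oplus P_r$ with projective modules $P_i$ of rank one. Scaling
$P_1$ shows that every unit of $O$ is the determinant of a unit of $\Gamma$. So it
suffices to lift the elements of determinant one.

The ring $\overline O=O/\fa O$ is a finite product of local rings, so each
$P_i/\fa P_i$ is free. A choice of generators identifies $\Gamma/\fa\Gamma$ with
$M_r(\overline O)$. Over a finite product of local rings, the matrices of
determinant one are products of elementary matrices. Each elementary matrix lifts
to $1+\varphi$ with $\varphi\in\Hom_O(P_j,P_i)$ and $i\ne j$, because $P_j$ is
projective. This lift is a unit, as $\varphi^2=0$.
\end{proof}

\subsection{A Determinant Criterion}

Let $\Gamma=\prod_{i=1}^h\End_{O_i}(P_i)$ be a product of blocks, and let
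$\Lambda_1\subseteq\Gamma$ be an $R$-subalgebra of finite codimension. The ideal
$\fa=\Ann_R(\Gamma/\Lambda_1)$ has finite codimension in $R$, and $I=\fa\Gamma$ is an
ideal of $\Gamma$ contained in $\Lambda_1$. Put
\[
\overline\Lambda=\Lambda_1/I,\qquad C=\prod_iO_i/\fa O_i,\qquad
\overline P=\bigoplus_iP_i/\fa P_i.
\]
These are finite dimensional, and
$\overline\Lambda\subseteq\Gamma/I=\End_C(\overline P)$. Let $U$ be the image of
$\prod_iO_i^\times$ in $C^\times$.

\begin{lemma}\label{lem-criterion}
Let $X\subseteq\Gamma$ be a right $\Lambda_1$-submodule with $X\Gamma=\Gamma$. Then
$XI=I$. Suppose that $X/I=u\overline\Lambda$ for some $u\in\Gamma/I$. Then $u$ is a
unit, and $X$ has a free generator if and only if
\begin{equation}\label{eqn-criterion}
\det u\in U\cdot\det\bigl(\overline\Lambda^{\,\times}\bigr).
\end{equation}
This condition is decidable.
\end{lemma}
\begin{proof}
We have $XI=X\Gamma I=I$. From $X\Gamma=\Gamma$ we also get $u(\Gamma/I)=\Gamma/I$,
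so $u$ is a unit of the finite dimensional algebra $\Gamma/I$.

If $g$ generates $X$, then $g\Gamma=\Gamma$, and taking determinants shows that
$g\in\Gamma^\times$. Conversely, a generator which lies in $\Gamma^\times$ is free.
For any $g\in\Gamma^\times$ the module $g\Lambda_1$ contains $gI=I$. Hence
$g\Lambda_1=X$ if and only if $\overline g\,\overline\Lambda=u\overline\Lambda$, where
$\overline g$ is the class of $g$ modulo $I$. This means that
$\overline g\in u\overline\Lambda^{\,\times}$. So $X$ has a free generator exactly when
$ub$ lifts to $\Gamma^\times$ for some $b\in\overline\Lambda^{\,\times}$. By
Lemma~\ref{lem-lift}, this happens exactly when $\det(ub)\in U$ for some such $b$,
which is (\ref{eqn-criterion}).

Let $\F_i$ be the algebraic closure of $\F$ in $O_i$. For kind (i) we have
$O_i^\times=\F_i^\times$, and for kind (ii) we have Proposition~\ref{pro-curves}.
So we can compute $e_1,\ldots,e_q$ which generate $U$ together with the image of
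$\prod_i\F_i^\times$. Let $B=\overline\Lambda\times\prod_i\F_i$ act on
$W=\overline P\oplus C$, the first factor on $\overline P$ and the second on $C$.
The right side of (\ref{eqn-criterion}) is then
$\nu(B^\times)\cdot\langle e_1,\ldots,e_q\rangle$, and Proposition~\ref{pro-member}
applies.
\end{proof}

\subsection{Algorithm for Finding a Free Generator}

We need one more subroutine. A module over a finite dimensional algebra has a free
generator if and only if it is cyclic and has the same dimension as the algebra.
Cyclicity can be tested over any field by the algorithm of Ivanyos, Karpinski and
Saxena \cite{iks10}, which computes the least number of generators of a finite
dimensional module. In all cases, once a free generator is known to exist, it is
found by search.

\smallskip\noindent
{\bf Input:} A split finite $R$-algebra $\Lambda$ and a right $\Lambda$-module $X$.
\\
{\bf Output:} A free generator of $X$, or the answer ``none''.
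\\
{\bf Algorithm:} If any test below fails, answer ``none'' and stop.

\begin{itemize}
\item[0)] Find a nilpotent ideal $N$, a decomposition
$\Lambda/N=\Lambda_0\times\Lambda_1$ and an embedding $\Lambda_1\subseteq\Gamma$ as in
the definition of a split algebra. Write $X/XN=X_0\times X_1$ accordingly.

\item[1)] Test whether $X_0$ has a free generator over $\Lambda_0$, and find one,
$g_0$.

\item[2)] Compute $Y=X_1\otimes_{\Lambda_1}\Gamma$. Test whether $X_1\to Y$ is injective
and, using Lemma~\ref{lem-block} in each block, whether $Y$ has a free generator.
Find one, and use it to identify $Y$ with $\Gamma$ and $X_1$ with a submodule of
$\Gamma$.

\item[3)] Test whether $X_1/X_1I$ has a free generator over $\overline\Lambda$, and
find one, $u$.

\item[4)] Test condition (\ref{eqn-criterion}), and find a free generator $g_1$ of
$X_1$.

\item[5)] Lift $(g_0,g_1)$ to an element $g\in X$. Test whether $g$ is a free
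generator, and output it.
\end{itemize}

\noindent
{\em Analysis of the algorithm:}
Step 0 is a search. Its object consists of a finite dimensional $R$-algebra
$\Lambda_0$, a list of pairs $(O_i,P_i)$ defining blocks, an $R$-algebra
homomorphism $\rho:\Lambda\to\Lambda_0\times\Gamma$, and an integer $e$. We require
that $(\ker\rho)^e=0$, and that the image of $\rho$ contains $\Lambda_0\times0$ and has
finite codimension. These properties are decidable, and such an object exists
because $\Lambda$ is split.

Each later search starts only after a test has shown that it will succeed. For
Step 4 this follows from Lemma~\ref{lem-criterion}, whose hypothesis
$X_1\Gamma=\Gamma$ holds because $X_1$ generates $Y$. So the algorithm halts. By
Step 5, any element that it outputs is a free generator.

Suppose finally that $X\cong\Lambda$. Then $X_0\cong\Lambda_0$ and $X_1\cong\Lambda_1$,
so the tests in Steps 1--3 succeed. The test in Step 4 succeeds by
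Lemma~\ref{lem-criterion}, whichever generators were chosen before. In Step 5 we
have $X=g\Lambda+XN$, and hence $X=g\Lambda$ because $N$ is nilpotent. The map
$\lambda\mapsto g\lambda$ is then a surjection between isomorphic Noetherian modules,
so it is bijective. Thus the algorithm answers ``none'' only when there is no free
generator. This proves Theorem~\ref{thm-free}. By Lemma~\ref{lem-hom} and
Proposition~\ref{pro-end}, Theorems~\ref{thm-modules}, \ref{thm-similar} and
\ref{thm-tuples} follow.

\section{Concluding remarks}

Our results concern decidability, and we have proved no bound on the running time.
Several of the searches could be replaced by direct constructions. It would be
interesting to know the complexity of similarity over $\Q[t]$, and to bound the
degree of a conjugating matrix in terms of the size, degrees and heights of the
input. The example in the introduction shows that the heights must enter.

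Two natural extensions fall outside the class of split algebras. For tuples of
matrices over $\Q[t]$, a generic algebra can be a noncommutative division algebra
over a function field. The elementary matrices of Lemma~\ref{lem-lift} are then
unavailable, and our method does not decide simultaneous similarity over $\Q[t]$.
For modules in three variables, the components of the endomorphism algebra can be
orders over arbitrary surfaces, glued along curves. The quotient by the conductor
is then no longer finite dimensional, and Lemma~\ref{lem-lift} and
Proposition~\ref{pro-member} would both need replacements.

\end{document}
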